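\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Varieties with one apparent double point and Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Proj^{2n+1}$ be a smooth variety of dimension $n\geq 2$ with one apparent double point and Picard number one. We prove that the Fano index of $X$ is at least $n/2$, and that if it exceeds $\lceil n/2\rceil$ then $X$ is one of the four Lagrangian Grassmannians of dimensions $6$, $9$, $15$, $27$. This gives the full classification of such varieties in every dimension $n\equiv 1 \pmod 4$. We also classify those of odd dimension with $b_4=1$.
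\end{abstract}

\maketitle

\section*{Introduction}

A smooth, irreducible, non-degenerate variety $X\subset \Proj^{2n+1}$ of dimension $n$ has {\it one apparent double point}, or is an {\it OADP}-variety, if the general point of $\Proj^{2n+1}$ lies on exactly one secant line of $X$. The twisted cubic is the only curve with this property. The surfaces were classified by Severi \cite{Se}, whose proof was completed by Russo \cite{Ru1}. Ciliberto, Mella and Russo \cite{CMR} classified the threefolds: these are two rational normal scrolls, two Edge varieties, and a scroll of degree $8$ over the plane. The same paper collects examples of higher dimension. Five of them have Picard number one, namely a linear section of the spinor tenfold and the four {\it Lagrangian Grassmannians} (see \S\ref{examples}).

The method of \cite{CMR} is to bound the degree and then to apply adjunction theory, and it becomes impractical as $n$ grows. The results we know in arbitrary dimension start from a strong projective hypothesis. Mukai varieties are treated in \cite[Theorem 8.1]{CMR}, and varieties of degree at most $2n+4$ by Alzati and Russo \cite{AR}. Closest to the present paper is the work of Ciliberto and Russo \cite{CR2}. They classify the {\it OADP}-varieties whose second fundamental form at a general point maps $\Proj^{n-1}$ onto a hyperplane, and the Lagrangian Grassmannians are among these. Recently Ye \cite{Ye} classified the Legendrian {\it OADP}-varieties. For singular surfaces and threefolds see \cite{CR2} and \cite{Ce}.

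Here we consider {\it OADP}-varieties of Picard number one and of any dimension $n\geq 2$. They are Fano varieties, and we show that their index $i$ is at least $n/2$. Our main result, Theorem \ref{Th:classification}, says that if $i>\lceil n/2\rceil$ then $X$ is one of the four Lagrangian Grassmannians. Equivalently, these are the only ones whose focal locus has codimension at least $4$. The remaining value $i=\lceil n/2\rceil$ cannot occur if $n\equiv 1\pmod 4$, nor if $n$ is odd and $b_4(X)=1$. So in these cases the classification is complete (see Corollary \ref{cor}). For instance, the Grassmannian of planes in $\Proj^5$ is the only {\it OADP}-variety of Picard number one in any of the dimensions $5,9,13,17,\dots$

The proof begins with the secant map, which is a birational morphism of smooth varieties. In the spirit of the work of Ein and Shepherd-Barron on Cremona transformations \cite{ESB}, its Picard lattice gives a factorization $n+3=m(2a+1)$, where $m+1$ is the codimension of the focal locus. The problem is to prove that $a=1$. For this we study the variety $L\subset\Proj^{n-1}$ of lines through a general point of $X$. If $m\geq 3$, then $L$ has quadratic entry locus in the sense of \cite{Ru2}, and its secant variety is a hypersurface of degree $2a+1$. After blowing up $L$, the second fundamental form becomes an immersion into $\Proj^n$ on the complement of this hypersurface. The new point is that the Chow group of the complement is still large enough to detect the second Chern character of the normal bundle sequence. The resulting equation is $a(a-1)=0$. We do not need to know that $X$ or $L$ is cut out by quadrics.

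This is not yet the classification of all {\it OADP}-varieties. We do not classify those of index $\lceil n/2\rceil$ outside the cases mentioned above, and we do not treat higher Picard numbers.

In \S\ref{definitions} we fix the notation and state the results we quote, and in \S\ref{examples} we recall the examples. The focal locus is studied in \S\ref{focal}, and the lines through a general point in \S\ref{tanbeh}. Two technical proofs are postponed to \S\ref{lemmata}. The classification is in \S\ref{classification}.

\section{Preliminaries}\label{definitions}

We work over $\C$. We write $H$ for the hyperplane class and $\equiv$ for linear equivalence of divisors. An {\it OADP}-variety is linearly normal and rational, by \cite[Proposition 1.1 and Corollary 4.2]{CMR}.

Let $Z\subset\Proj^N$ be a smooth irreducible variety of dimension $n$, and let $Z^{[2]}$ be the Hilbert scheme of its subschemes of length $2$. Set
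$$\cS(Z)=\{(z,p)\in Z^{[2]}\times\Proj^N: p\in\langle z\rangle\},$$
with projections $\pi:\cS(Z)\to Z^{[2]}$ and $p_Z:\cS(Z)\to \Sec(Z)$. Then $\cS(Z)=\Proj(\cE)$, where $\cE$ is the tautological bundle of $H$. We put $\xi=p_Z^*\O(1)$ and omit $\pi^*$ from the notation.

The universal subscheme is a prime divisor $\Phi_Z\subset\cS(Z)$, isomorphic to the blow-up of $Z\times Z$ along the diagonal. The double cover $\rho:\Phi_Z\to Z^{[2]}$ is branched along the divisor $\Delta\equiv 2\delta$ of non-reduced subschemes, and $\rho^*\delta$ is the exceptional divisor. A class $A$ on $Z$ defines a class $A^{(2)}$ on $Z^{[2]}$ with $\rho^*A^{(2)}=A_1+A_2$, where $A_1,A_2$ are the two pull-backs of $A$. If $h^1(\O_Z)=0$ and $\Pic(Z)=\Z A$, then $A^{(2)},\delta$ is a basis of $\Pic(Z^{[2]})$ modulo torsion. We have
\begin{equation}\label{classes}
\begin{gathered}
\det\cE\equiv H^{(2)}-\delta,\qquad \Phi_Z\equiv 2\xi-H^{(2)}+2\delta,\\
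K_{\cS(Z)}\equiv -2\xi+\det\cE+K_Z^{(2)}+(n-2)\delta .
\end{gathered}
\end{equation}
The second formula holds because $\pi_*\O(2\xi-\Phi_Z)$ is the kernel of the surjection from $\mathrm{Sym}^2\cE$ to the tautological bundle of $2H$.

Let $\tilde W$ be the blow-up of a smooth variety $W$ along a smooth subvariety of codimension $c$ with normal bundle $\mathcal N$, and let $j:G\to\tilde W$ be the exceptional divisor. Omitting pull-backs, one has (see \cite[\S 15.4]{Fu})
\begin{equation}\label{blow}
\ch_2(T_{\tilde W})=\ch_2(T_W)+\frac{c+1}{2}\,G^2-j_*c_1(\mathcal N).
\end{equation}

Next let $X\subset \Proj^N$ be smooth of dimension $n$ and let $x\in X$ be a general point. Choose affine coordinates $(u,y)\in\C^n\times\C^{N-n}$ centred at $x$, with $T_xX=\{y=0\}$. Near $x$ the variety is a graph
$$y=f(u)=f_2(u)+f_3(u)+\cdots,$$
where $f_j$ is a vector of forms of degree $j$, and $f_2$ is the second fundamental form. Let $E=\Proj^{n-1}$ be the space of tangent directions at $x$. The scheme $L\subset E$ of lines in $X$ through $x$ is defined by $f_2=f_3=\dots=0$. Every such line $\ell$ is free, and $L$ is smooth of dimension $-K_X\cdot\ell-2$ at $[\ell]$ (see \cite[\S 1]{Hw}). We use the same letter for a point of $E$ and for a vector representing it. We denote by $\cT\subset\O_X^{N+1}$ the bundle of tangent spaces to the affine cone over $X$. The following fact is known (compare \cite{La}).

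\begin{Lemma}\label{cubic}
If $u\in L$, the image of the differential $df_3(u)$ is contained in the image of $df_2(u)$.
\end{Lemma}

\begin{proof}
Let $\ell=\{(tu,0)\}$ be the corresponding line. The bundle $\cT(1)$ is an extension of $T_X$ by $\O_X$, so $\cT(1)_{|\ell}$ is globally generated. Its sections are vectors of $\C^{N+1}$ which have degree at most one in $t$ and are tangent to the cone over the point $(tu,0)$. Since $f$ vanishes on $\ell$, a tangent vector there with $u$-component $v$ has $y$-component $df(tu)v$. Hence for every $v$ there is a $v'$ such that $df(tu)(v+tv')$ has degree at most one in $t$. The coefficient of $t^2$ gives $df_3(u)v+df_2(u)v'=0$.
\end{proof}

We shall use the following four theorems. A variety is {\it conic-connected} if two general points lie on an irreducible conic contained in it.

\begin{Theorem}\label{quoted}
Let $Z\subset\Proj^N$ be smooth, irreducible and non-degenerate, of dimension $k$.
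\begin{itemize}
\item[i)] {\rm (Ionescu--Russo \cite[Theorem 2.2]{IR})} If $Z$ is linearly normal and conic-connected, then either $Z$ is Fano with $\Pic(Z)=\Z H$, or $Z$ is one of the following:
\begin{itemize}
\item[(a)] $v_2(\Proj^k)$, or its projection from $\langle v_2(\Proj^l)\rangle$ with $0\leq l\leq k-2$;
\item[(b)] a hyperplane section of the Segre variety $\Proj^\alpha\times\Proj^\beta$, with $\alpha,\beta\geq 2$;
\item[(c)] the Segre variety $\Proj^\alpha\times\Proj^\beta$, with $\alpha,\beta\geq 1$.
\end{itemize}
\item[ii)] {\rm (Ciliberto--Russo \cite[Theorem 4.2]{CR1})} If $\Sec(Z)$ has codimension $\gamma>0$, then $\deg\Sec(Z)\geq\binom{\gamma+2}{2}$.
\item[iii)] {\rm (Zak \cite[Chapter IV]{Za})} If $N=\frac32k+2$ and $\Sec(Z)\neq\Proj^N$, then $Z$ is one of the four Severi varieties: $v_2(\Proj^2)$, $\Proj^2\times\Proj^2$, $\G(1,5)$, or the Cayley plane.
\item[iv)] {\rm (Mok \cite[Main Theorem]{Mo})} Suppose that $Z$ is Fano of Picard number one, and that its variety of minimal rational tangents at a general point is projectively equivalent to that of an irreducible compact Hermitian symmetric space. Then $Z$ is isomorphic to that space.
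\end{itemize}
\end{Theorem}

\section{Examples of Picard number one}\label{examples}

The integers $m$ and $a$ below are defined by $m=2i-n+1$ and $n+3=m(2a+1)$, where $i$ is the index.

\begin{ex}\label{lagrassmann} ({\it Lagrangian Grassmannians}, \cite[Example 2.9]{CMR}.) These are the following Hermitian symmetric spaces, in their minimal embeddings. All four are {\it OADP}-varieties with $a=1$, and their lines through a point form a Severi variety.
$$\begin{array}{l|c|c|c|l}
X & n & i & m & L\\ \hline
\G^{symp}(2,5)\subset\Proj^{13} & 6&4&3& v_2(\Proj^2)\\
\G(2,5)\subset\Proj^{19} & 9&6&4& \Proj^2\times\Proj^2\\
\text{spinor variety } S^{(5)}\subset\Proj^{31} & 15&10&6& \G(1,5)\\
E_7\text{-variety}\subset\Proj^{55} & 27&18&10& \text{Cayley plane}
\end{array}$$
One has $b_4=2$ for $\G(2,5)$, and $b_4=1$ for the other three.
\end{ex}

\begin{ex}\label{spinor} ({\it A fourfold of degree $12$}, \cite[Example 2.8]{CMR}.) The section of the spinor tenfold $S^{(4)}\subset\Proj^{15}$ by a general $\Proj^9$ is an {\it OADP}-variety with $i=2$, $m=1$ and $a=3$.
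\end{ex}

\section{The focal locus}\label{focal}

From now on $X\subset\Proj^{2n+1}$ is an {\it OADP}-variety of dimension $n\geq 2$ and Picard number one. We write $Y=X^{[2]}$, $\cS=\cS(X)$ and $\Phi=\Phi_X$. The morphism $p_X:\cS\to\Proj^{2n+1}$ is birational. We need a version of \cite[Theorem 1.1]{ESB}, whose proof is given in \S\ref{lemmata}.

\begin{Lemma}\label{blowup}
Let $g:W\to W'$ be a projective birational morphism of smooth varieties with exactly one exceptional prime divisor $\mathcal D$. If $g(\mathcal D)$ is smooth, then $g$ is the blow-up of $W'$ along $g(\mathcal D)$.
\end{Lemma}

\begin{Theorem}\label{structure}
One has $\Pic(X)=\Z H$ and $K_X\equiv -iH$. There are positive integers $m$, $a$ and $e=2a+1$ such that
\begin{equation}\label{numbers}
m=2i-n+1,\qquad me=n+3,\qquad ma=n+1-i.
\end{equation}
Moreover there is a prime divisor $D\equiv aH^{(2)}-e\delta$ on $Y$ with the following properties.
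\begin{itemize}
\item[i)] Two distinct points $x,x'$ satisfy $T_xX\cap T_{x'}X\neq\emptyset$ if and only if $\{x,x'\}\in D$.
\item[ii)] The focal locus $F=p_X(\pi^{-1}(D))$ has codimension $m+1$. Over a neighbourhood of its general point, $p_X$ is the blow-up of $F$.
\item[iii)] For $p\in F$ general there are a linear space $\Pi_p\simeq\Proj^{m+1}$ through $p$ and a quadric hypersurface $Q_p\subset\Pi_p$, contained in $X$ and not containing $p$, such that $p_X^{-1}(p)$ consists of the subschemes cut on $Q_p$ by the lines of $\Pi_p$ through $p$.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $X$ is rational, $\Pic(X)=\Z A$ with $A$ ample, and $K_X\equiv -iA$ with $i>0$. Write $H\equiv rA$. If $i\geq n$, then $X$ is a projective space or a quadric by \cite{KO}. The condition $h^0(H)=2n+2$ then leaves only the Veronese surface, which is defective. Hence $i\leq n-1$.

The group $\Pic(\cS)$ is free, with a basis formed by $\xi$ and the exceptional prime divisors of $p_X$. So $\Pic(Y)$ is torsion free, with basis $\eta=A^{(2)}$ and $\delta$, and there are exactly two exceptional prime divisors. One of them is $\Phi$; call the other $\mathcal D$. The ramification divisor $R$ of $p_X$ has support $\Phi\cup\mathcal D$, and (\ref{classes}) gives
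$$R\equiv K_{\cS}+(2n+2)\xi\equiv n\Phi+\big((n+1)r-i\big)\eta-(n+3)\delta .$$

Let $z=\{x,x'\}$ be reduced and let $p\in\langle z\rangle\setminus z$. By Terracini's lemma, $p_X$ is ramified at $(z,p)$ if and only if $T_xX$ meets $T_{x'}X$. This condition does not involve $p$. Therefore $\mathcal D=\pi^{-1}(D)$ for a prime divisor $D\subset Y$, and i) holds. Taking degrees on a fibre of $\pi$ we find $R=n\Phi+m\mathcal D$ with $m\geq 1$. Writing $D\equiv a\eta-e\delta$, we get
$$ma=(n+1)r-i,\qquad me=n+3 .$$
In particular $a,e>0$ and $D\neq\Delta$. As $\xi,\Phi,\mathcal D$ is a basis of $\Pic(\cS)$, the classes $r\eta-2\delta$ and $D$ form a basis of $\Pic(Y)$. Thus $re-2a=\pm1$.

We claim that $F\not\subset X$. Otherwise all the lines $\langle z\rangle$ with $z\in D$ lie on $X$, and they form a family of dimension at least $2n-3$. Such a family does not fit in a variety of dimension $n-1$, so it covers $X$. Its general line is then free, whence $n+i-3\geq 2n-3$. This contradicts $i\leq n-1$.

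Now apply Lemma \ref{blowup} over the complement of $X\cup\mathrm{Sing}(F)$. There $p_X$ is the blow-up of $F$. Its discrepancy is $m$, so $F$ has codimension $m+1$, which proves ii).

Let $\lambda$ be a line in a general fibre $p_X^{-1}(p)\simeq\Proj^m$, $p\in F$. Then $\xi\cdot\lambda=\Phi\cdot\lambda=0$ and $D\cdot\lambda=-1$. Hence
$$r\eta\cdot\lambda=2\delta\cdot\lambda,\qquad (re-2a)\,\delta\cdot\lambda=r .$$
The number $\delta\cdot\lambda=\det\cE\cdot\lambda$ is non-negative, so $re-2a=1$ and $\delta\cdot\lambda=r$. It follows that
$$m=r(me)-2(ma)=2i-r(n-1).$$
Since $m\geq1$ and $i\leq n-1$, we have $r=1$. This proves (\ref{numbers}).

Finally $\det\cE\cdot\lambda=1$. So $z\mapsto\langle z\rangle$ embeds the fibre linearly in the space of lines through $p$, and these lines fill a space $\Pi_p\simeq\Proj^{m+1}$. The restriction of $\pi$ over the fibre is the blow-up of $\Pi_p$ at $p$. On it $\Phi$ cuts a divisor which misses the exceptional divisor and has degree $2$ on the rulings. This divisor is the quadric $Q_p$.
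\end{proof}

We call {\it focal quadrics} the $Q_p$ and their flat limits. Each of them is a subscheme of $X$ and a quadric hypersurface in some $\Proj^{m+1}$. By properness, every $z\in D$ is a subscheme of a focal quadric.

\section{Tangential behavior}\label{tanbeh}

In this section we assume $m\geq 3$. We fix a general point $x\in X$ and use the notation $f_j$, $E$, $L$ of \S\ref{definitions}. Our aim is the following result.

\begin{Theorem}\label{severi}
If $m\geq 3$, then $a=1$ and $L\subset E$ is a Severi variety.
\end{Theorem}

By (\ref{numbers}), the components of $L$ have dimension $k=i-2$ and codimension $c=n-1-k$, where
\begin{equation}\label{kc}
k+4=m(a+1),\qquad c=ma\geq 3,\qquad 2k+1=n+m-4 .
\end{equation}
We identify $E$ with the fibre of $\Delta\to X$ over $x$. Since $D\neq\Delta$ and $x$ is general, $D\cap E$ is defined by a non-zero form $s$ of degree $e$. Let $S\subset E$ be its zero set. Consider the square matrix of size $n+1$
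$$J(u)=\big(\,df_2(u)\ \big|\ f_3(u)\,\big).$$

\begin{Lemma}\label{det}
Up to a non-zero constant, $\det J=s^m$.
\end{Lemma}

\begin{proof}
On $X\times X$, the determinant of the map $\cT_1\oplus\cT_2\to\O^{2n+2}$ defines a symmetric divisor of class $(n+1-i)(H_1+H_2)=ma(H_1+H_2)$. Off the diagonal its support is $\rho^{-1}(D)$, by Theorem \ref{structure} i). So off the diagonal it equals $m\rho^*D$.

Restrict to $\{x\}\times X$. On the blow-up of $X$ at $x$, the divisor $\rho^*D$ has class $aH-eE$ and cuts $\{s=0\}$ on $E$. Hence the determinant has initial form $s^m$ at $x$, of degree $n+3$. In coordinates it is $\det(df(u)\,|\,f(u))$. We may replace the last column by $f(u)-\frac12df(u)u=-\frac12f_3(u)+\cdots$. The term of degree $n+3$ is therefore $-\frac12\det J$.
\end{proof}

Let $B$ be the symmetric bilinear map with $B(u,u)=f_2(u)$, so that $df_2(u)=2B(u,\cdot)$.

\begin{Proposition}\label{qel}
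The variety $L$ is irreducible and non-degenerate, $S=\Sec(L)$, and $s$ is reduced. Furthermore:
\begin{itemize}
\item[i)] the secant lines of $L$ through a general point $w\in S$ fill a linear space $\Lambda\simeq\Proj^{m-1}$, and the scheme $\Lambda\cap L$ is a smooth quadric hypersurface in $\Lambda$;
\item[ii)] two general points of $L$ lie on a smooth conic $C\subset L$ with $-K_L\cdot C=k+m-2$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $w\in S$. Choose a focal quadric $Q$ containing the subscheme of length $2$ defined by $w$, and let $\Lambda\subset E$ be the projectivized tangent space of $Q$ at $x$. Then $w\in\Lambda$, and $\dim\Lambda$ is $m-1$ or $m$ according as $Q$ is smooth or singular at $x$. The equation of $Q$ restricts on its tangent space to a quadratic form $q$, possibly zero. Since $Q\subset X$, all the $f_j$ restrict on $\Lambda$ to multiples of $q$. Thus the scheme $\{q=0\}\subset\Lambda$ lies in $L$. This shows that $L\neq\emptyset$ and $S\subset\Sec(L)$.

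Conversely, if $u,v\in L$ are distinct, then $B(u+v,u-v)=0$. So $J(u+v)$ is singular, and $\Sec(L)\subset S$. Two components of $L$ would be disjoint, and their join would fill $E$ because $2k+1\geq n-1$. Hence $L$ is irreducible, and so is $S$. The general fibre of $p_L:\cS(L)\to S$ is smooth, of dimension $2k+1-(n-2)=m-2$.

Now take $w$ general. Then $w\notin L$, so $q(w)\neq0$. The lines of $\Lambda$ through $w$ form a projective space of dimension $\dim\Lambda-1$ inside $p_L^{-1}(w)$. Therefore $\dim\Lambda=m-1$, and this projective space is a component of the fibre. As $\cS(L)$ is irreducible, every component of the general fibre arises in this way. The quadric $\{q=0\}$ is a connected component of a general fibre of $\cS(L)\times_{L^{[2]}}\Phi_L\to S$, so it is smooth. Thus $Q$ is smooth at $x$ and its tangent section there has maximal rank. This means that $Q$ is a smooth quadric, and so the general $Q_p$ is smooth too.

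Next we prove that $s$ is reduced. For $p\in F$ general and $p'\in\Pi_p$ general, one has $Q_{p'}=Q_p$. The divisor $\pi^{-1}(D)$ is smooth along $p_X^{-1}(p')\simeq\Proj^m$. On this fibre $\Delta$ cuts the branch divisor of $Q_p\to\Proj^m$, which is smooth. So the scheme $D\cap\Delta$ is smooth at the general tangent direction of $Q_p$. Our point $w$ is tangent to the smooth focal quadric $Q$, hence it is a limit of such directions. It is also a general point of the only component of $D\cap\Delta$ which dominates $X$. This component is therefore generically reduced, and $s$ is reduced since $x$ is general.

In particular $S$ is irreducible of degree $e\geq3$. So $L$ is non-degenerate, and $f_2$ does not vanish on $S$. Hence $f_2$ is non-zero on $\Lambda$, and $\Lambda\cap L=\{q=0\}$.

Suppose that $p_L^{-1}(w)$ had two components, with corresponding spaces $\Lambda_1,\Lambda_2$. These meet only at $w$. The polar hyperplanes of $w$ in $\Lambda_1$ and $\Lambda_2$ give two independent subspaces of dimension $m-1$ in the kernel of $B(w,\cdot)$. But $\det J$ vanishes to order exactly $m$ at $w$, so $J(w)$ has corank at most $m$. This yields $2m-2\leq m$, a contradiction, and i) follows.

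For ii) we argue as in \cite[Theorem 2.1]{Ru2}. Take general points $u,v\in L$ and a general point $w\in\langle u,v\rangle$. Any conic of $L$ through $u$ and $v$ has $w$ in its plane, so it lies in $\Lambda$. These conics are thus the plane sections of $\Lambda\cap L$ through $u,v$, and they form a family of dimension $m-3$. The general one $C$ is smooth and very free, so $m-3=-K_L\cdot C-k-1$.
\end{proof}

Let $\tilde E$ be the blow-up of $E$ along $L$, with exceptional divisor $G$. Let $h$ be the pull-back of the hyperplane class, put $M=2h-G$, and let $\tilde S$ be the strict transform of $S$.

\begin{Proposition}\label{immersion}
The hypersurface $S$ has multiplicity at least $a+1$ at every point of $L$. Let $L^\circ\subset L$ be the open set where equality holds.
\begin{itemize}
\item[i)] The general quadric $\Lambda\cap L$ lies in $L^\circ$. In particular $\tilde S\equiv eh-(a+1)G$.
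\item[ii)] The components of $f_2$ generate the ideal of $L$ near every point of $L^\circ$.
\item[iii)] They define an immersion $\varphi:\tilde E\setminus\tilde S\to\Proj^n$ with $\varphi^*\O(1)=\O(M)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $u\in L$ and let $u,u_1,\dots,u_k$ be a basis of the affine tangent space of $L$ at $u$. Complete it to a basis of $\C^n$ by vectors $v=v_1,v_2,\dots,v_c$. Note that $B(u,u)=B(u,u_j)=0$. We compute $\det J(u+\varepsilon v)$ in the basis $u-\varepsilon v,u_1,\dots,u_k,v_1,\dots,v_c$. Up to a factor $2$, the first $n$ columns are
$$-\varepsilon^2B(v,v),\qquad \varepsilon B(v,u_j),\qquad B(u,v_j)+O(\varepsilon).$$
The last column is $\varepsilon\, df_3(u)v+O(\varepsilon^2)$. By Lemma \ref{cubic} we can write $df_3(u)v=B(u,v')$. After subtracting $\varepsilon B(u+\varepsilon v,v')$, which is a combination of the other columns, the last column is $O(\varepsilon^2)$.

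So $s(u+\varepsilon v)^m$ is divisible by $\varepsilon^{k+4}=\varepsilon^{m(a+1)}$, which gives the first assertion. Moreover, if $s(u+\varepsilon v)$ has order exactly $a+1$, then the $n$ vectors
\begin{equation}\label{vectors}
B(v,v),\quad B(v,u_1),\dots,B(v,u_k),\quad B(u,v_1),\dots,B(u,v_c)
\end{equation}
are linearly independent. The independence of the last $c$ of them proves ii).

A hypersurface of degree $e$ with points of multiplicities $\mu,\mu'$ has multiplicity at least $\mu+\mu'-e$ along the line joining them. Let $u$ be any point of the smooth quadric $\Lambda\cap L$. A general line of $\Lambda$ through $u$ meets this quadric in a second point, and it contains smooth points of $S$. Hence $\mu+\mu'\leq e+1=2a+2$ for these two points, and i) follows.

Off $S$ the matrix $J$ is invertible, so $f_2$ defines an immersion on $E\setminus S$. Consider a point of $G\setminus\tilde S$, given by $u\in L$ and a normal direction $v$. Then $s(u+\varepsilon v)$ has order exactly $a+1$. Let $u(t)$ be a local parametrization of $L$ with $u(0)=u$, and put $v(\lambda)=v+\sum_{j\geq2}\lambda_jv_j$. The expression $u(t)+\varepsilon v(\lambda)$ defines coordinates $(t,\lambda,\varepsilon)$ on $\tilde E$, in which $\varphi$ is given by
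$$2B(u(t),v(\lambda))+\varepsilon B(v(\lambda),v(\lambda)).$$
The value of this vector at the origin and its partial derivatives span the same space as the vectors (\ref{vectors}). So $\varphi$ is defined and is an immersion at this point.
\end{proof}

The next statement is proved in \S\ref{lemmata}.

\begin{Proposition}\label{divisors}
Assume that $L$ is Fano with $\Pic(L)=\Z h$. Then the class in $H^4(\tilde E,\Q)$ of any prime divisor of $\tilde S$ is a linear combination of $h\cdot\tilde S$ and $G\cdot\tilde S$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{severi}]
The variety $L$ is conic-connected by Proposition \ref{qel}. We apply Theorem \ref{quoted} i) to its linearly normal model $L'$.

Suppose first that $L$ is Fano with $\Pic(L)=\Z h$. By Proposition \ref{qel} ii), the normal bundle of $L$ in $E$ has first Chern class
$$\Big(n-\frac{k+m-2}{2}\Big)h=\frac{3ma}{2}\,h .$$
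Therefore (\ref{blow}) gives
$$K_{\tilde E}\equiv -nh+(ma-1)G,\qquad 2\ch_2(T_{\tilde E})=nh^2+(ma+1)G^2-3ma\,hG .$$
The immersion $\varphi$ has a normal line bundle, of class $(n+1)M+K_{\tilde E}$. By the normal bundle sequence, the class
$$\Omega=(n+1)M^2-2\ch_2(T_{\tilde E})-\big((n+1)M+K_{\tilde E}\big)^2$$
vanishes in the rational Chow group of $\tilde E\setminus\tilde S$. So $\Omega$ is a rational combination of prime divisors of $\tilde S$. By Proposition \ref{divisors}, it is the product of $\tilde S=eh-(a+1)G$ and a linear form in $h,G$.

Since $k\geq1$ and $c\geq3$, the classes $h^2,hG,G^2$ are linearly independent in $H^4(\tilde E,\Q)$. Hence $\Omega$, viewed as a quadratic form in the variables $h,G$, vanishes at $(h,G)=(a+1,e)$. Substituting these values and $n=me-3$, we find
$$M=1,\qquad (n+1)M+K_{\tilde E}=a,\qquad 2\ch_2(T_{\tilde E})=n+1+a^2-2a .$$
Thus $0=\Omega=-2a(a-1)$, and $a=1$.

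Suppose now that $L'$ is of type (a), (b) or (c). The projection $\Sec(L')\to S$ is finite. It is birational, because the general fibre of $p_L$ is connected. So $\Sec(L')$ has degree $e\geq 3$ and dimension $2k+1-(m-2)$, and its codimension $\gamma$ is positive. In case (a) one has $m-2=1$ and
$$\gamma=\tfrac12(k-l-2)(k+l+1)\geq k-1,$$
where $l=-1$ stands for $v_2(\Proj^k)$ itself. In case (b) one has $m-2=1$ and $\gamma=(\alpha-1)(\beta-1)\geq k-2$. In case (c) one has $m-2=2$ and $\gamma=(\alpha-1)(\beta-1)\geq k-3$. In all three cases $\gamma\geq k-m+1=ma-3\geq 3a-3$. Theorem \ref{quoted} ii) now gives $2a+1\geq\binom{3a-1}{2}$, and again $a=1$.

For $a=1$ we have $k=2m-4$ and $n-1=3m-4=\frac32k+2$. Since $\Sec(L)\neq E$, the variety $L$ is a Severi variety by Theorem \ref{quoted} iii).
\end{proof}

\section{Two technical results}\label{lemmata}

\begin{proof}[Proof of Lemma \ref{blowup}]
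Let $Z=g(\mathcal D)$, of codimension $b$. By purity and Zariski's main theorem, $g^{-1}(Z)=\mathcal D$ as sets. Write $K_W=g^*K_{W'}+\mu\mathcal D$. The differential of $g$ has corank at least $b-1$ along $\mathcal D$, so $\mu\geq b-1$.

Let $\mathcal D'$ be the exceptional divisor of the blow-up of $Z$, and let $d\geq 0$ be its discrepancy with respect to $W$. Its centre on $W$ lies in $\mathcal D$. Comparing discrepancies we get
$$b-1=d+\mu\cdot\mathrm{ord}_{\mathcal D'}(\mathcal D)\geq d+b-1 .$$
Hence $d=0$. As $W$ is smooth, $\mathcal D'$ is a divisor on $W$, so it defines the same valuation as $\mathcal D$. Therefore $g_*\O_W(-j\mathcal D)=\mathcal I_Z^j$ for all $j\geq0$. Finally $-\mathcal D$ is $g$-ample, since $g$ is projective and has no other exceptional divisor. Thus $W=\mathrm{Proj}\bigoplus_j\mathcal I_Z^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divisors}]
{\it Step 1: $\tilde S\cap G$ is irreducible.} The projective bundle $G\to L$ has Picard number two, and $M$ is not numerically trivial on it. The strict transform of a general $\Lambda$ is isomorphic to $\Lambda$, and $G$ cuts on it the quadric $\Lambda\cap L$. A conic $C$ in this quadric is thus a curve in $G$ with
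$$M\cdot C=0,\qquad \tilde S\cdot C=2e-4(a+1)=-2 .$$
So some component $\Theta_0$ of the divisor $\tilde S\cap G$ of $G$ has $\Theta_0\cdot C<0$. Any irreducible curve in $G$ of $M$-degree zero is numerically a positive multiple of $C$, and therefore lies in $\Theta_0$.

Let $\Theta$ be any component of $\tilde S\cap G$. If $\Theta$ did not dominate $L$, it would be the preimage of a divisor contained in $L\setminus L^\circ$. This divisor would be ample, so it would meet the general quadric $\Lambda\cap L$, contrary to Proposition \ref{immersion} i). Hence a general point $\theta\in\Theta$ lies over a point $u\in L^\circ$. It suffices to find a curve in $G$ of $M$-degree zero through $\theta$.

Choose a holomorphic arc $\theta_t$ in $\tilde S$, parametrized by a disc $U$, with $\theta_0=\theta$ and such that Proposition \ref{qel} i) applies to the image of $\theta_t$ for $t\neq0$. The corresponding spaces $\Lambda_t$ have a limit $\Lambda_0$, which contains $u$. Together they define a map $\psi:\Proj^{m-1}\times U\to E$. Let $q_t$ be an equation of $\Lambda_t\cap L$ for $t\neq 0$, chosen holomorphic on $U$ with $q_0\neq0$. Then
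$$f_2\circ\psi=t^\nu\, b(t)\,q_t$$
for some $\nu\geq0$ and some vector $b(t)$ with $b(0)\neq0$.

Let $g$ be any form vanishing on $L$. Then $g\circ\psi$ is divisible by $q_t$. By Proposition \ref{immersion} ii), it is divisible by $t^\nu$ near the point $(u,0)$, hence along the whole fibre $t=0$. So the ideal of $L$ pulls back to the invertible ideal $(t^\nu q_t)$, and $\psi$ lifts to a map $\tilde\psi$ to $\tilde E$. This map embeds $\Lambda_0$, its image contains $\theta$, and $\tilde\psi^*M$ is trivial on $\Lambda_0$. The preimage of $G$ in $\Lambda_0$ is either $\Lambda_0$ or the quadric $\{q_0=0\}$. It has positive dimension at each of its points, since $m\geq3$. This gives the required curve, and $\Theta=\Theta_0$.

{\it Step 2: the rational divisor class group of the normalization $S'$ of $S$ is generated by $h$.} The map $p_L$ lifts to $p':\cS(L)\to S'$, with general fibre $\Proj^{m-2}$. By (\ref{classes}), the classes $\xi,\Phi_L,\delta$ form a basis of $\Pic(\cS(L))\otimes\Q$. The first two are trivial on the general fibre, so the third is not.

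Let $T\subset S'$ be a prime divisor, and let $T^*$ be the closure of its pull-back over the smooth locus of $S'$. It misses the general fibre. Hence there are integers $\nu>0$, $\alpha$, $\beta$ and a rational function on $\cS(L)$ with divisor $\nu T^*-\alpha\, p'^*h-\beta\Phi_L$, where $h$ is a hyperplane section. This function is constant on the general fibre, so it comes from $S'$. Every prime divisor of $S'$ is dominated by a prime divisor of $\cS(L)$, while the image of $\Phi_L$ has codimension $c-1\geq2$. The divisor of the function on $S'$ is therefore $\nu T-\alpha h$, as required.

{\it Conclusion.} The normalization of $\tilde S$ agrees with $S'$ away from the preimage of $G$. By Steps 1 and 2, its rational divisor class group is generated by $h$ and by prime divisors lying over $\Theta_0$. These push forward to $h\cdot\tilde S$ and to multiples of $\Theta_0$, and $\Theta_0$ is proportional to $G\cdot\tilde S$. Every prime divisor of $\tilde S$ is the image of one on the normalization, so the assertion follows.
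\end{proof}

\section{Classification}\label{classification}

We can now state our main result.

\begin{Theorem}\label{Th:classification}
Let $X\subset\Proj^{2n+1}$ be an {\it OADP}-variety of dimension $n\geq2$ and Picard number one. Then $\Pic(X)=\Z H$, $K_X\equiv-iH$, and:
\begin{itemize}
\item[i)] either $X$ is one of the four Lagrangian Grassmannians of Example \ref{lagrassmann},
\item[ii)] or $n$ is even and $i=n/2$,
\item[iii)] or $n\equiv3\pmod 4$, $n\geq7$, $i=(n+1)/2$, and $c_2(X)$ is not numerically proportional to $H^2$.
\end{itemize}
\end{Theorem}

For the last assertion of iii) we need one more computation.

\begin{Proposition}\label{m2}
If $m=2$ and $c_2(X)$ is numerically proportional to $H^2$, then $a=1$.
\end{Proposition}

\begin{proof}
Here $n=4a-1$ and $i=2a$. Put $\vartheta=\ch_2(T_X)$ and $\eta=H^{(2)}$. The cokernel of $T_\Phi\to\rho^*T_Y$ is the restriction of $\O(2\rho^*\delta)$ to the exceptional divisor. Together with (\ref{blow}), this gives
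$$\vartheta_1+\vartheta_2=\rho^*\Big(\ch_2(T_Y)-\frac{n+4}{2}\,\delta^2+\frac i2\,\delta\eta\Big).$$
Let $P\subset\cS$ be a surface, and let $P'$ be the push-forward to $X$ of the cycle $\rho^*\pi_*P$. Since the relative tangent bundle of $\pi$ has class $2\xi-\eta+\delta$, we obtain
$$\vartheta\cdot P'=\Big(\ch_2(T_{\cS})-\frac12(2\xi-\eta+\delta)^2-\frac{n+4}{2}\,\delta^2+\frac i2\,\delta\eta\Big)\cdot P .$$

First let $P\simeq\Proj^2$ be the fibre over a general point $p\in F$, so that $P'=Q_p$. The classes $\xi,\eta,\delta$ have degrees $0,2,1$ on $P$. The normal bundle of $P$ is $\O^{2n-2}\oplus\O(-1)$, so $\ch_2(T_\cS)\cdot P=2$. We get $\vartheta\cdot Q_p=0$.

Next let $P$ be the preimage of a general plane of $\Proj^{2n+1}$. This plane misses $X\cup F$, so $P$ is isomorphic to it and is disjoint from $\Phi$ and $\pi^{-1}(D)$. Hence $\xi,\eta,\delta$ have degrees $1,2e,2a$ on $P$, and $\ch_2(T_\cS)\cdot P=n+1$. We get
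$$\vartheta\cdot P'=n+1-2a^2-2a^2(n+4)+2iae=-4a(a-1).$$

By hypothesis $\vartheta$ is numerically a multiple of $H^2$. The first computation shows that this multiple is zero, and then the second gives $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:classification}]
We use Theorem \ref{structure}. If $m\geq3$, then by Theorem \ref{severi} the lines through a general point of $X$ form a Severi variety. By Theorem \ref{quoted} iv), $X$ is isomorphic to the corresponding Lagrangian Grassmannian. It is embedded by the complete linear system of the generator of $\Pic(X)$, so we are in case i).

If $m=1$, then (\ref{numbers}) gives case ii). If $m=2$, then $n=4a-1$ and $i=(n+1)/2$. No {\it OADP}-threefold has Picard number one, by \cite[Theorem 7.1]{CMR}. Hence $a\geq2$, and Proposition \ref{m2} gives case iii).
\end{proof}

\begin{Corollary}\label{cor}
Let $X$ be an {\it OADP}-variety of dimension $n\geq2$ and Picard number one.
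\begin{itemize}
\item[i)] $X$ is a Lagrangian Grassmannian if and only if $i>\lceil n/2\rceil$, and also if and only if its focal locus has codimension at least $4$.
\item[ii)] If $n\equiv1\pmod4$, then $X=\G(2,5)\subset\Proj^{19}$.
\item[iii)] If $n$ is odd and $b_4(X)=1$, then $X$ is either the spinor variety $S^{(5)}\subset\Proj^{31}$ or the $E_7$-variety in $\Proj^{55}$.
\end{itemize}
\end{Corollary}

\begin{proof}
Both conditions in i) say that $m\geq3$. The hypotheses of ii) and iii) exclude the last two cases of Theorem \ref{Th:classification}, and one concludes with Example \ref{lagrassmann}.
\end{proof}

\begin{remark}
The inequality in Corollary \ref{cor} i) cannot be weakened for even $n$, since Example \ref{spinor} falls under case ii) of Theorem \ref{Th:classification}. We do not know whether case iii) occurs. The argument of \S\ref{tanbeh} does not extend to $m\leq2$, because the focal quadrics then no longer produce conics in $L$, and we lose control of $\Pic(L)$.
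\end{remark}

\end{document}
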